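\documentclass[10pt]{amsart}
\usepackage{amssymb}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\def\RR{{\mathbb{R}}}
\def\w{\mathcal{W}}
\def\ou{\overline{u}}
\DeclareMathOperator*{\essinf}{ess\,inf}

\begin{document}

\title[Two solutions for a variable operator]{A short proof of existence and multiplicity for a concave-convex problem with a variable operator}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We consider the Dirichlet problem with source $\lambda u^q$ for the operator that equals $-\Delta$ in a region $D_1$ and $-\Delta_p$ in the complementary region $D_2$, where $1<q<p-1$. Molino and Rossi proved that there is a minimal positive solution below a threshold $\lambda^*$ and no positive solution above it. For an interior region $D_2$ and $p<2^*$ they found a second solution for almost every $\lambda<\lambda^*$. We give short proofs of these results, using no regularity at the interface or at the boundary and only the classical Mountain Pass theorem. The argument yields the second solution for every $\lambda\in(0,\lambda^*)$, under the weaker restriction $q+1<2^*$.
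\end{abstract}

\maketitle

\section{Introduction}

Let $\Omega\subset\RR^N$ be a bounded Lipschitz domain, and let $D_1,D_2\subset\Omega$ be nonempty Lipschitz open sets, not necessarily connected, with
\[
D_1\cap D_2=\emptyset,\qquad \overline{D_1}\cup\overline{D_2}=\overline\Omega .
\]
They meet along the interface $\Gamma=\Omega\cap\partial D_1=\Omega\cap\partial D_2$, whose unit normal we denote by $\eta$. For $\lambda>0$ and $2<q+1<p$ we are interested in the positive solutions of
\begin{equation}\label{P}
\left\{\begin{array}{ll}
-\Delta u=\lambda u^q, & \mbox{ in } D_1,\\[4pt]
-\Delta_p u=\lambda u^q, & \mbox{ in } D_2,\\[4pt]
u|_{D_1}=u|_{D_2},\quad \partial_\eta u|_{D_1}=\big(|\nabla u|^{p-2}\partial_\eta u\big)|_{D_2},\quad & \mbox{ on } \Gamma,\\[4pt]
u=0, & \mbox{ on } \partial\Omega .
\end{array}\right.
\end{equation}
The natural space and the energy of the operator are
\[
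\w=\big\{u\in W_0^{1,2}(\Omega): |\nabla u|\in L^p(D_2)\big\},\qquad
E(u)=\int_{D_1}\frac{|\nabla u|^2}{2}+\int_{D_2}\frac{|\nabla u|^p}{p}.
\]
Thus the operator is a $p(x)$-Laplacian whose exponent jumps across $\Gamma$; see \cite{DHHR} for the general theory. The source grows faster than the operator in $D_1$ and more slowly in $D_2$, and this makes \eqref{P} a concave-convex problem.

The model for such problems is the work of Ambrosetti, Brezis and Cerami \cite{ABC}. There, sub and supersolutions give a first solution, the theorem of Brezis and Nirenberg \cite{BN} on $C^1$ and $W^{1,2}$ minimizers gives a local minimum of the energy, and a mountain pass gives a second solution. We refer to \cite{GAPM} for the $p$-Laplacian, to \cite{FGU} for sources that are sublinear or superlinear only locally, and to \cite{GMRS} for the source $\lambda u^{q(x)}$. Related transmission problems are solved for all $\lambda>0$ in \cite{BT}, when the source grows faster than both operators or more slowly than both. Problem \eqref{P} was introduced by Molino and Rossi \cite{MR}, and their proofs are the only earlier ones we know of. Our first result is their Theorem 1.1.

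\begin{theorem}\label{T1}
There is $\lambda^*\in(0,\infty)$ with the following properties.
\begin{enumerate}
\item If $0<\lambda<\lambda^*$, then \eqref{P} has a minimal positive solution $w_\lambda$, necessarily unique. It increases with $\lambda$: if $\lambda<\mu<\lambda^*$, then $w_\lambda\le w_\mu$ and $w_\lambda\not\equiv w_\mu$.
\item If $\lambda>\lambda^*$, then \eqref{P} has no positive solution.
\end{enumerate}
\end{theorem}

As in \cite{MR}, we iterate from a subsolution supported in $D_2$. Here, however, the barriers are explicit. The upper one is a cone of slope one, on which the two operators agree. Nonexistence follows from a single test function, which replaces the parabolic blow-up argument of \cite{MR}.

For the second result, put $2^*=2N/(N-2)$ if $N\ge3$ and $2^*=\infty$ otherwise.

\begin{theorem}\label{T2}
If $q+1<2^*$ and $D_2\subset\subset\Omega$, then for every $\lambda\in(0,\lambda^*)$ problem \eqref{P} has a positive solution different from $w_\lambda$.
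\end{theorem}

Since $q+1<p$, this contains \cite[Theorem 1.2]{MR}, which assumes $p<2^*$ and covers almost every $\lambda$. The proof is shortened in two places.

The first is the local minimum. In \cite{MR} it is found in a $C^0\cap C^1$ topology and then transferred to $\w$, by means of H\"older regularity, Lagrange multipliers and an iterated Stampacchia estimate. We estimate directly how much energy it costs to rise above the supersolution $w_\mu$, $\mu>\lambda$. The idea of proving local minimality by splitting a function along a strict supersolution comes from Alama's work on semilinear equations \cite{Al}. Our estimate also puts the mountain pass level strictly above the minimum, so the theorem of Ghoussoub and Preiss \cite{GP} is not needed.

The second is compactness. Whether Palais-Smale sequences are bounded is left open in \cite{MR}, where Jeanjean's monotonicity method \cite{J} is used instead; this is the origin of the exceptional set of parameters. We show that they are bounded. It suffices to run the computation of Ambrosetti and Rabinowitz \cite{AR} with the test function $u-Pu$ in place of $u$, where $Pu$ is a Sobolev extension having the same gradient as $u$ in $D_2$. The $p$-Laplacian term then drops out, and the errors are of lower order precisely because $2<p$ and $q+1<p$.

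Section \ref{S2} fixes the functional setting and lists the classical results that we use. Theorem \ref{T1} is proved in Section \ref{S3} and Theorem \ref{T2} in Section \ref{S4}. No result of \cite{MR} is assumed.

\section{Preliminaries}\label{S2}

Inequalities between functions are meant almost everywhere, and $c,C$ denote positive constants that may change from line to line. We use the following classical facts.

\begin{enumerate}
\item[(F1)] \emph{Sobolev spaces on a bounded Lipschitz open set $U$} (see \cite{Ne}). We use the extension, embedding and compactness theorems, and the description of $W^{1,r}_0(U)$ as the functions whose extension by zero is in $W^{1,r}(\RR^N)$. We use Poincar\'e's inequality in this form: if $S$ is a continuous seminorm on $W^{1,r}(U)$ that vanishes on no nonzero locally constant function, then $\|\nabla v\|_{L^r(U)}+S(v)$ is an equivalent norm.

\item[(F2)] \emph{Strong minimum principle} (a consequence of the weak Harnack inequality \cite{Tr}). Let $U$ be open and connected, $1<r<\infty$, and let $0\le v\in W^{1,r}_{\rm loc}(U)$ satisfy $-\Delta_r v\ge0$ weakly. Then either $v\equiv0$, or $v$ is bounded below by a positive constant near each point of $U$.

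\item[(F3)] \emph{Mountain Pass theorem} \cite{AR}. Let $J$ be a $C^1$ functional on a Banach space that satisfies the Palais-Smale condition: every sequence with $J(u_n)$ bounded and $J'(u_n)\to0$ has a convergent subsequence. If $\inf_\gamma\max_\gamma J$, taken over the paths $\gamma$ joining two given points, exceeds the values of $J$ at both points, then it is a critical value.
\end{enumerate}

We give $\w$ the norm $\|u\|=\|\nabla u\|_{L^2(D_1)}+\|\nabla u\|_{L^p(D_2)}$. It embeds continuously in $W^{1,2}_0(\Omega)$, and the gradient identifies it with a closed subspace of $L^2(D_1)^N\times L^p(D_2)^N$. Hence it is a reflexive Banach space. As in the usual Sobolev spaces, $u\mapsto u_+=\max\{u,0\}$ is continuous in $\w$.

The functional $E$ is convex and $C^1$ on $\w$. It satisfies $E(u)\ge c\|u\|^2-C$, and $E(u_n)\to0$ if and only if $\|u_n\|\to0$. Its derivative is the operator $A:\w\to\w'$,
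\[
\langle Au,\varphi\rangle=\int_{D_1}\nabla u\cdot\nabla\varphi+\int_{D_2}|\nabla u|^{p-2}\nabla u\cdot\nabla\varphi .
\]
The inequality $(|\xi|^{p-2}\xi-|\xi'|^{p-2}\xi')\cdot(\xi-\xi')\ge2^{2-p}|\xi-\xi'|^p$ gives
\begin{equation}\label{mono}
\langle Au-Av,u-v\rangle\ge c\,E(u-v).
\end{equation}
Inequalities in $\w'$ are understood by testing with nonnegative elements of $\w$.

\begin{lemma}\label{ext}
\begin{enumerate}
\item[(a)] Every $0\le u\in\w$ is a limit in $\w$ of nonnegative functions of $C_c^\infty(\Omega)$.
\item[(b)] For every $u\in\w$ there is $Pu\in W_0^{1,p}(\Omega)\subset\w$ such that
\[
\nabla Pu=\nabla u\ \mbox{ in } D_2,\qquad \|Pu\|_{W^{1,p}(\Omega)}\le C\|\nabla u\|_{L^p(D_2)} .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Take a ball $B\supset\overline\Omega$. The open set $G=B\setminus\overline{D_1}$ is Lipschitz, so there is a bounded extension operator $T:W^{1,p}(G)\to W^{1,p}(B)$. Up to a null set, $G$ is the union of $D_2$ and $B\setminus\overline\Omega$. Hence every $u\in\w$, extended by zero, belongs to $W^{1,p}(G)$.

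(a) The function $Tu$ vanishes outside $\Omega$, and $u-Tu$ vanishes outside $D_1$. Therefore $\w=W_0^{1,p}(\Omega)+W_0^{1,2}(D_1)$. Both summands embed continuously in $\w$, so there are $\varphi_n\in C_c^\infty(\Omega)$ with $\varphi_n\to u$ in $\w$. If $u\ge0$, then $(\varphi_n)_+\to u$, and it remains to mollify $(\varphi_n)_+$.

(b) On each component of $G$ that meets $B\setminus\overline\Omega$ put $v=u$; there $v$ vanishes on a fixed open set. On each of the other components let $v$ be $u$ minus its mean value. Poincar\'e's inequality gives $\|v\|_{W^{1,p}(G)}\le C\|\nabla u\|_{L^p(D_2)}$, and we take $Pu=Tv$.
\end{proof}

Our notion of solution is that of \cite{MR}.

\begin{definition}
A positive solution of \eqref{P} is a function $0<u\in\w$ such that $\langle Au,\varphi\rangle=\lambda\int_\Omega u^q\varphi$ for all $\varphi\in C_c^\infty(\Omega)$. A supersolution is a function $0\le u\in\w$, $u\not\equiv0$, such that
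\begin{equation}\label{super}
\langle Au,\varphi\rangle\ge\lambda\int_\Omega u^q\varphi\qquad\mbox{for all } 0\le\varphi\in C_c^\infty(\Omega).
\end{equation}
\end{definition}

By Lemma \ref{ext}(a) and Fatou's lemma, \eqref{super} extends to all $0\le\varphi\in\w$. So, however large $q$ is, a supersolution $u$ belongs to $L^{q+1}(\Omega)$, and every measurable $g$ with $0\le g\le\lambda u^q$ defines an element of $\w'$ with $g\le Au$.

\section{Existence and Non-Existence of Solutions}\label{S3}

We begin with solvability, comparison and positivity for the operator $A$.

\begin{proposition}\label{comp}
For every $g\in\w'$ there is a unique $u\in\w$ with $Au=g$. If $u,v\in\w$ and $Au\le Av$, then $u\le v$. The same comparison holds if $v$ is a nonnegative smooth function on $\overline\Omega$.
\end{proposition}

\begin{proof}
A solution is obtained by minimizing the convex, continuous and coercive functional $E-g$. It is unique by \eqref{mono}. In both cases of the comparison statement we have $\varphi=(u-v)_+\in\w$, and the pointwise inequality behind \eqref{mono} gives $0\ge\langle Au-Av,\varphi\rangle\ge cE(\varphi)$.
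\end{proof}

\begin{proposition}\label{pos}
Let $0\le u\in\w$, $u\not\equiv0$ and $Au\ge0$. Then $u$ is bounded below by a positive constant near each point of $D_1\cup D_2$. If $D_2\subset\subset\Omega$, then also $\essinf_{D_2}u>0$.
\end{proposition}

\begin{proof}
We claim that each point of $\Omega$ has a neighborhood in which either $u\equiv0$ or $u>0$. In $D_1\cup D_2$ this is (F2). A point of $\Gamma$ has a connected neighborhood $U\subset\Omega$ such that $U\cap D_1$ and $U\cap D_2$ are connected. By (F2), either $u>0$ in both halves or $u$ vanishes in one of them. If $u$ vanishes in $U\cap D_1$, then $u\in W^{1,p}_{\rm loc}(U)$ and $Au=-\Delta_pu$ in all of $U$. If it vanishes in $U\cap D_2$, then $Au=-\Delta u$ in all of $U$. In either case (F2), applied in $U$, gives $u\equiv0$ in $U$. This proves the claim. Since $\Omega$ is connected, $u>0$ in $\Omega$, and the first assertion follows from (F2).

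If $D_2\subset\subset\Omega$, take an open set $V$ with $D_2\subset\subset V\subset\subset\Omega$. As $\partial V$ is a compact subset of $D_1$, we have $u\ge k$ near $\partial V$ for some $k>0$. Then $\varphi=(k-u)_+\chi_V\in\w$ and $0\le\langle Au,\varphi\rangle=-\langle A\varphi,\varphi\rangle$. Hence $\varphi=0$, that is, $u\ge k$ in $V$.
\end{proof}

Next we find a subsolution lying below all supersolutions. The second half of the proof is the usual scaling argument for sublinear problems (see \cite{Kr}).

\begin{lemma}\label{sub}
For every $\lambda>0$ there is a bounded function $0\le\underline u\in\w$, $\underline u\not\equiv0$, such that $A\underline u\le\lambda\underline u^q$ and $\underline u\le u$ for every supersolution $u$ of \eqref{P}.
\end{lemma}

\begin{proof}
Choose the origin and $R>0$ so that $\overline{B_R(0)}\subset D_2$, and let $\phi(x)=(R^2-|x|^2)_+^2$. The field $|\nabla\phi|^{p-2}\nabla\phi$ is $C^1$ with compact support in $D_2$, and
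\[
A\phi=4^{p-1}|x|^{p-2}(R^2-|x|^2)_+^{p-2}\Big[(N+p-2)(R^2-|x|^2)-2(p-1)|x|^2\Big].
\]
This function is bounded, and it is nonpositive outside a smaller ball. Hence $A\phi\le\sigma\phi^q$ for some $\sigma>0$, and so
\[
A(s\phi)\le\sigma s^{p-1}\phi^q\qquad\mbox{for all } s>0 .
\]
With $t_\lambda=(\lambda/\sigma)^{1/(p-1-q)}$, the function $\underline u=t_\lambda\phi$ therefore satisfies $A\underline u\le\lambda\underline u^q$.

Given a supersolution $u$, let $t$ be the largest number with $t\phi\le u$. By Proposition \ref{pos}, $t>0$. Define $s$ by $\sigma s^{p-1}=\lambda t^q$. Then $A(s\phi)\le\lambda(t\phi)^q\le Au$, so $s\phi\le u$ and $s\le t$. Thus $\lambda t^q\le\sigma t^{p-1}$, which means that $t\ge t_\lambda$.
\end{proof}

\begin{proposition}\label{min}
If \eqref{P} has a supersolution, then it has a positive solution $w_\lambda$ that lies below every supersolution. Moreover, $Aw_\lambda=\lambda w_\lambda^q$ in $\w'$.
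\end{proposition}

\begin{proof}
Let $u$ be any supersolution. Put $u_0=\underline u$ and $Au_{n+1}=\lambda u_n^q$. By Lemma \ref{sub}, Proposition \ref{comp} and induction, the sequence is well defined and $u_n\le u_{n+1}\le u$. It does not depend on $u$, so its pointwise limit $w_\lambda$ lies below every supersolution. For $n\ge m$, \eqref{mono} gives
\[
cE(u_{n+1}-u_{m+1})\le\lambda\int_\Omega(u_n^q-u_m^q)(u_{n+1}-u_{m+1})\le\lambda\int_\Omega(w_\lambda^q-u_m^q)\,u .
\]
The last integral tends to $0$ as $m\to\infty$ by dominated convergence, since $u\in L^{q+1}(\Omega)$. Hence $u_n\to w_\lambda$ in $\w$. Since $A$ is continuous and $u^q\varphi$ is integrable for all $\varphi\in\w$, we can pass to the limit and get $Aw_\lambda=\lambda w_\lambda^q$. Finally $w_\lambda\ge\underline u\not\equiv0$, so $w_\lambda>0$ by Proposition \ref{pos}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
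Let $\Lambda$ be the set of $\lambda>0$ for which \eqref{P} has a positive solution. A positive solution for $\mu$ is a supersolution for every $\lambda\le\mu$. So, by Proposition \ref{min}, if $\mu\in\Lambda$ and $0<\lambda<\mu$, then $\lambda\in\Lambda$ and the minimal solutions satisfy $w_\lambda\le w_\mu$. They are distinct because $Aw_\lambda=\lambda w_\lambda^q$ and $Aw_\mu=\mu w_\mu^q$. It remains to show that $\Lambda$ is nonempty and bounded; then $\lambda^*=\sup\Lambda$ has the required properties.

\emph{$\Lambda$ is nonempty.} Choose $x_0\notin\overline\Omega$ and $R$ with $\Omega\subset B_R(x_0)$, and let $z\in\w$ solve $Az=1/R$. Then $z\ge0$ and $z\not\equiv0$. We claim that $z$ is bounded. For $N=1$ this is the Sobolev embedding. For $N\ge2$ consider $\zeta(x)=R-|x-x_0|\ge0$. Since $|\nabla\zeta|=1$, we have $|\nabla\zeta|^{p-2}\nabla\zeta=\nabla\zeta$, and so
\[
A\zeta=-\Delta\zeta=\frac{N-1}{|x-x_0|}\ge\frac1R=Az .
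\]
Thus $z\le\zeta\le R$. Consequently $z$ is a supersolution as soon as $\lambda\|z\|_{L^\infty(\Omega)}^q\le1/R$, and Proposition \ref{min} applies.

\emph{$\Lambda$ is bounded.} Fix $\lambda_0\in\Lambda$ and $0\not\equiv\psi\in C_c^\infty(D_1)$. Let $\lambda\in\Lambda$, $\lambda\ge\lambda_0$, and $u=w_\lambda\ge w_{\lambda_0}$. By Proposition \ref{pos}, Picone's test function $\psi^2/u$ belongs to $\w$. Hence
\[
\lambda\int_{D_1}w_{\lambda_0}^{q-1}\psi^2\le\lambda\int_{D_1}u^{q-1}\psi^2
=\int_{D_1}\Big(2\frac{\psi}{u}\nabla u\cdot\nabla\psi-\frac{\psi^2}{u^2}|\nabla u|^2\Big)\le\int_{D_1}|\nabla\psi|^2 .
\]
The first integral is positive and independent of $\lambda$, so this bounds $\lambda$.
\end{proof}

\section{Multiplicity of solutions}\label{S4}

From now on $q+1<2^*$ and $D_2\subset\subset\Omega$. Fix $0<\lambda<\mu<\lambda^*$ and write
\[
w=w_\lambda,\qquad \ou=w_\mu\ge w .
\]
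To exclude the zero solution we truncate the source from below, as in \cite{MR}. Set
\[
f(x,s)=\max\{s,w(x)\}^q,\qquad F(x,s)=\int_0^sf(x,t)\,dt,
\]
and
\[
J(u)=E(u)-\lambda\int_\Omega F(x,u),\qquad u\in\w .
\]
Note that
\begin{equation}\label{f}
s_+^q\le f(x,s)\le s_+^q+w(x)^q .
\end{equation}
Since $\w$ embeds compactly in $L^{q+1}(\Omega)$, the functional $J$ is $C^1$ and sequentially weakly lower semicontinuous. A critical point $u$ satisfies $Au=\lambda f(x,u)\ge\lambda w^q=Aw$, so $u\ge w$ and $f(x,u)=u^q$. Thus \emph{every critical point of $J$ is a positive solution of \eqref{P}}, and it is enough to find two of them.

We first show that going slightly above $\ou$ increases $J$. For $0\le h\in\w$ put
\[
Q(h)=E(h)+\int_\Omega\ou^qh .
\]

\begin{lemma}\label{barrier}
There are $\delta,\rho>0$ such that $J(\ou+h)-J(\ou)\ge\delta\,Q(h)$ whenever $0\le h\in\w$ and $Q(h)\le\rho$.
\end{lemma}

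\begin{proof}
Let $0<t\le1$. From \eqref{mono}, $E(th)\ge t^pE(h)$ and $A\ou=\mu\ou^q$ we get
\[
\langle A(\ou+th),h\rangle\ge\mu\int_\Omega\ou^qh+c\,t^{p-1}E(h).
\]
On the other hand, since $\lambda<\mu$,
\[
\lambda f(x,\ou+th)\le\lambda(\ou+h)^q\le\frac{\lambda+\mu}{2}\,\ou^q+Ch^q .
\]
Integrating $\langle J'(\ou+th),h\rangle$ over $t\in(0,1)$, we obtain
\begin{equation}\label{gain}
J(\ou+h)-J(\ou)\ge c\,Q(h)-C\int_\Omega h^{q+1}.
\end{equation}

Suppose that $Q=Q(h)\le1$. In $D_1$ we apply (F1) with the seminorm $v\mapsto\int_{D_1}\ou^q|v|$, which is admissible because $0<\ou\in L^{q+1}(\Omega)$ and $q+1<2^*$. This gives
\begin{equation}\label{e1}
\int_{D_1}h^{q+1}\le C\Big(\|\nabla h\|_{L^2(D_1)}+\int_{D_1}\ou^qh\Big)^{q+1}\le CQ^{(q+1)/2}.
\end{equation}
In $D_2$ we have $\essinf_{D_2}\ou>0$ by Proposition \ref{pos}, so $\int_{D_2}h\le CQ$. Fix $r>p$ with $W^{1,p}(D_2)\subset L^r(D_2)$. By (F1),
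\[
\|h\|_{L^r(D_2)}\le C\big(\|\nabla h\|_{L^p(D_2)}+\|h\|_{L^1(D_2)}\big)\le CQ^{1/p}.
\]
Write $q+1=(1-\tau)+\tau r$ with $0<\tau<1$. H\"older's inequality yields
\begin{equation}\label{e2}
\int_{D_2}h^{q+1}\le\Big(\int_{D_2}h\Big)^{1-\tau}\Big(\int_{D_2}h^r\Big)^{\tau}\le CQ^{1+\tau(r/p-1)}.
\end{equation}
The exponents of $Q$ in \eqref{e1} and \eqref{e2} are greater than $1$. Hence the last term of \eqref{gain} is absorbed when $Q$ is small.
\end{proof}

We turn to compactness. The hypothesis $D_2\subset\subset\Omega$ plays no role in the next lemma.

\begin{lemma}\label{PS}
The functional $J$ satisfies the Palais-Smale condition.
\end{lemma}

\begin{proof}
For $u\in\w$ put
\[
a=\int_{D_1}|\nabla u|^2,\qquad b=\int_{D_2}|\nabla u|^p,\qquad d=\lambda\int_\Omega u_+^{q+1},\qquad M=a+b+d .
\]
Let $Pu$ be given by Lemma \ref{ext}(b). Since $2<p$ and $q+1<p$,
\[
\|\nabla Pu\|_{L^2(D_1)}+\|Pu\|_{L^{q+1}(\Omega)}\le Cb^{1/p},\qquad \|u-Pu\|\le C\|u\| .
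\]
The gradient of $u-Pu$ vanishes in $D_2$. So, by \eqref{f} and H\"older's inequality,
\begin{align*}
\langle J'(u),u-Pu\rangle
&\le a-d-\int_{D_1}\nabla u\cdot\nabla Pu+\lambda\int_\Omega u_+^q\,Pu+\lambda\int_\Omega w^q|u-Pu|\\
&\le a-d+C\big(a^{1/2}+d^{\,q/(q+1)}\big)b^{1/p}+C\|u\| .
\end{align*}
From \eqref{f} we also have $J(u)\ge\frac a2+\frac bp-\frac d{q+1}-C\|u\|$. Fix $\theta\in(2,q+1)$. The three numbers $\frac12-\frac1\theta$, $\frac1p$ and $\frac1\theta-\frac1{q+1}$ are positive, and therefore
\begin{equation}\label{AR}
J(u)-\frac1\theta\langle J'(u),u-Pu\rangle\ge cM-C\Big(M^{\frac12+\frac1p}+M^{\frac q{q+1}+\frac1p}+\|u\|\Big).
\end{equation}
Along a Palais-Smale sequence $\{u_n\}$ the left-hand side is at most $C(1+\|u_n\|)$. Moreover $\|u\|\le M^{1/2}+M^{1/p}$, and
\[
\frac12+\frac1p<1,\qquad \frac q{q+1}+\frac1p<1 .
\]
Hence \eqref{AR} bounds $M$, and $\{u_n\}$ is bounded in $\w$.

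Along a subsequence, $u_n\rightharpoonup u$ in $\w$ and $u_n\to u$ in $L^{q+1}(\Omega)$. As $f(x,u_n)$ is bounded in $L^{(q+1)/q}(\Omega)$, \eqref{mono} gives
\[
cE(u_n-u)\le\langle J'(u_n)-Au,u_n-u\rangle+\lambda\int_\Omega f(x,u_n)(u_n-u)\longrightarrow0 .
\]
Thus $u_n\to u$ in $\w$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
The set $K=\{u\in\w:u\le\ou\}$ is closed and convex. Since $F(x,\cdot)$ is increasing, $J\ge E-\lambda\int_\Omega F(x,\ou)$ on $K$. So $J$ is coercive on $K$ and attains its minimum $m$ over $K$ at some $v_0$.

Let $u\in\w$ and $h=(u-\ou)_+$. Splitting the integrals over $\{u\le\ou\}$ and $\{u>\ou\}$, we see that
\[
J(u)=J(\min\{u,\ou\})+J(\ou+h)-J(\ou).
\]
Define $\Phi(u)=Q((u-\ou)_+)$. This function is continuous on $\w$, and $\Phi(v_0)=0$. Since $\min\{u,\ou\}\in K$, Lemma \ref{barrier} gives
\begin{equation}\label{well}
J(u)\ge m+\delta\,\Phi(u)\qquad\mbox{whenever } \Phi(u)\le\rho .
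\end{equation}
In particular $v_0$ is a local minimum of $J$ in $\w$, and hence a critical point.

Now take $0\le\psi\in C_c^\infty(D_1)$, $\psi\not\equiv0$. By \eqref{f},
\[
J(t\psi)\le\frac{t^2}2\int_{D_1}|\nabla\psi|^2-\frac{\lambda t^{q+1}}{q+1}\int_{D_1}\psi^{q+1}<m
\]
for some large $t$, and then \eqref{well} forces $\Phi(t\psi)>\rho$. Every path from $v_0$ to $t\psi$ therefore meets the set $\{\Phi=\rho\}$, on which $J\ge m+\delta\rho$. By Lemma \ref{PS} and (F3), $J$ has a critical point $v_1$ with $J(v_1)\ge m+\delta\rho>J(v_0)$. Thus $v_0$ and $v_1$ are distinct positive solutions of \eqref{P}, and at least one of them differs from $w_\lambda$.
\end{proof}

\end{document}
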